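\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Haar}{Haar}
\newcommand{\U}{\mathrm{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calZ}{\mathcal{Z}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\large\bf Breakdown of large-$N$ reduction from twisted cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We consider the reduced models of $\U(N)$ lattice Yang-Mills theory, which are meant to reproduce the infinite lattice at $N=\infty$ with a single site. One-loop arguments and simulations indicate that they fail at weak coupling, because the symmetry on which the reduction rests is broken. In this paper we prove it, in every dimension $d\geq3$, with $N\to\infty$ taken first and the coupling fixed. In the Eguchi-Kawai model, and on every periodic lattice of fixed size, the spectra of all Polyakov loops collapse, and the free energy differs from that of the infinite lattice by a multiple of the logarithm of the coupling. In the twisted model, the symmetry is broken whenever the twist converges to a rational one. In the quenched model, we compute the free energy up to a term which vanishes at weak coupling, and show that the momenta in different directions lock. The proofs estimate the volume of almost flat connections, uniformly in $N$, by means of twisted cohomology and its torsion. Twists with an irrational limit are not covered in general.
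\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A striking proposal about gauge theories with many colours is that they do not depend on the volume of spacetime. Eguchi and Kawai \cite{EK} observed that, at $N=\infty$, the loop equations of Yang-Mills theory on $\mathbb{Z}^d$ are those of an integral over $d$ unitary matrices $U_1,\dots,U_d$. Their argument has one hypothesis: the normalized trace of a word in the $U_\mu$ must tend to zero whenever the corresponding path in $\mathbb{Z}^d$ is open. This is the statement that the {\it center symmetry} $U_\mu\mapsto e^{i\varphi_\mu}U_\mu$ is unbroken.

Bhanot, Heller and Neuberger \cite{BHN} soon argued, from a one-loop computation and from simulations, that the hypothesis is false at weak coupling when $d\geq3$; see also \cite{KM}. Several remedies followed. One can freeze the eigenvalues of the $U_\mu$, which gives the {\it quenched} model \cite{BHN,GK}, or insert phases in the action, which gives the {\it twisted} model \cite{GO83}. One can also keep a larger periodic lattice \cite{KNN}, or add double-trace terms \cite{UY}.

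The first two remedies were called into question twenty-five years later. Simulations showed that the symmetry breaks in the original twisted model \cite{TV,AHHI}. Bringoltz and Sharpe \cite{BS} gave weak-coupling arguments and numerical evidence that, in the quenched model, the eigenvalues of different matrices become correlated, or `locked'. Gonz\'alez-Arroyo and Okawa then proposed to choose the twist differently \cite{GO10}, a choice which turns out to involve its Diophantine properties \cite{CG}. In this form the model is in current use \cite{BGGIOR}.

To our knowledge, none of these failures has been proved. Rigorous work on the large-$N$ limit in $d\geq3$ is mostly concerned with strong coupling \cite{Ch19,SZZ,Lem}. At weak coupling, the leading term of the infinite-volume free energy is known \cite{Ch16}, and center symmetry is known to break at high temperature, for fixed $N$ and infinite spatial volume \cite{BoSe}. A commutator model with two matrices is treated at large $N$ in \cite{GMS}. The difficulty is the order of limits. The one-loop expansion sends the coupling to zero at fixed $N$, whereas reduction is a statement about $N\to\infty$ at fixed coupling.

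Here we prove that the three classical reductions break down, in the right order of limits. We follow an idea of Bonzom and Smerlak \cite{BoSm}, who studied the volume of almost flat connections on a cell 2-complex in order to count the divergences of spinfoam models. They found that its exponent is the rank of a {\it twisted coboundary operator}, and that its coefficient is the integral of the Reidemeister torsion, provided the torsion is integrable near the singular connections. For the $d$-torus with $d\geq3$ and $N$ large, this proviso fails. We show that the singular connections then dominate, with an exponent which we determine. In the quenched model they are out of reach, and it is the torsion itself which selects the locked configurations.

The phenomena were predicted in the papers quoted above, and the size of the collapsed spectra in \cite{CGJK,HNT}. Our contribution is their proof. It uses Finner's inequality \cite{Fin}, the Jacobi ensemble \cite{Col}, and covering arguments of the kind familiar from free entropy theory \cite{Sz,Voi}.

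The plan is the following. Sec.~\ref{sec:models} sets up the models, their twisted cohomology and three volume estimates. In sec.~\ref{sec:singular} we treat periodic lattices (Theorem~\ref{thm:EK}) and the twisted model (Theorem~\ref{thm:TEK}). In sec.~\ref{sec:torsion} we treat the quenched model (Theorem~\ref{thm:QEK}). Sec.~\ref{sec:conclusion} concludes, and a lemma on almost commuting matrices is proved in the Appendix.

\section{Reduced models and twisted cohomology}\label{sec:models}

In this section we define the models, explain what twisted cohomology predicts for them, and collect the elementary estimates used later.

\subsection{The reduced models}

For an $N\times N$ matrix $X$, we write $\tr X=N^{-1}\Tr X$ for the normalized trace, $\Vert X\Vert$ for the operator norm, and
\begin{equation}
|X|\equiv(\tr X^*X)^{1/2},\qquad [X,Y]\equiv XY-YX .
\end{equation}
We use constantly that $|AXB|\leq\Vert A\Vert\,|X|\,\Vert B\Vert$. Haar measures have total mass one.

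Let $\Gamma$ be a periodic cubic lattice of dimension $d$, with sides $L_1,\dots,L_d\geq1$ and $n=L_1\cdots L_d$ sites. A connection $A$ assigns an element of $\U(N)$ to each edge, and has a holonomy $H_f$ around each plaquette $f$. The partition function with the Wilson action is
\begin{equation}\label{Z}
\calZ\equiv\int dA\ e^{-bN^2S(A)},\qquad S(A)\equiv\sum_f|H_f-1|^2 ,
\end{equation}
where $b$ is the inverse 't~Hooft coupling. For a set $\calE$ of connections, $\calZ(\calE)$ is the same integral restricted to $\calE$, and the {\it probability} of $\calE$ is $\calZ(\calE)/\calZ$. The {\it Polyakov loop} $\Omega_\mu$ is the holonomy along the $\mu$-th coordinate axis. If center symmetry is unbroken, then $\tr\Omega_\mu^k\to0$ for all $k\neq0$, so that the spectrum of $\Omega_\mu$ becomes uniform on the circle.

\begin{definition}
The {\it Eguchi-Kawai model} is the case $n=1$, for which $\Omega_\mu=U_\mu$ and
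\begin{equation}
S(U)=\sum_{\mu<\nu}\bigl|[U_\mu,U_\nu]\bigr|^2 .
\end{equation}
The {\it twisted model}, with phases $z=(z_{\mu\nu})_{\mu<\nu}$, is obtained by replacing $S$ with
\begin{equation}
S_z(U)\equiv\sum_{\mu<\nu}|U_\mu U_\nu-z_{\mu\nu}U_\nu U_\mu|^2 .
\end{equation}
The {\it quenched model} is obtained by setting $U_\mu=W_\mu\Lambda_\mu W_\mu^*$ in $S$ and integrating over $W_\mu\in\U(N)$ only. The $\Lambda_\mu$ are fixed diagonal unitary matrices, whose eigenvalue distributions tend to the uniform measure as $N\to\infty$.
\end{definition}

The one-site actions are insensitive to the overall phases of the $U_\mu$, so our results on these three models hold equally for $\mathrm{SU}(N)$.

Throughout, $d\geq3$ unless otherwise stated, $b\geq1$ and
\begin{equation}
\eps\equiv b^{-1/2}.
\end{equation}
The letters $c,C$ denote positive constants, which may depend on $d$, on the lattice and on the limiting twist, but not on $b$ or $N$. `For $N$ large' means beyond a threshold which may depend on all other parameters, including $b$. We write $o_b(1)$ for a quantity independent of $N$ which tends to zero as $b\to\infty$.

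\subsection{Flat connections and twisted cohomology}\label{sec:cohomology}

On one site, the holonomies are $H_{\mu\nu}=U_\mu U_\nu U_\mu^{-1}U_\nu^{-1}$. Under a variation $U_\mu\mapsto e^{iX_\mu}U_\mu$ with $X_\mu$ Hermitian, $H_{\mu\nu}$ changes to first order by $i(\delta^1X)_{\mu\nu}H_{\mu\nu}$, where
\begin{equation}\label{delta}
(\delta^1X)_{\mu\nu}=\bigl(1-\Ad(U_\mu U_\nu U_\mu^{-1})\bigr)X_\mu+\bigl(\Ad U_\mu-\Ad H_{\mu\nu}\bigr)X_\nu .
\end{equation}
At a flat connection, this is the coboundary operator of the twisted cohomology of \cite{BoSm}. We will also use it at connections which are not flat.

A flat connection is a commuting tuple. Its joint eigenvalues are $N$ points of the torus $\U(1)^d$, the `momenta'. On the matrix entry which links two momenta $\lambda$ and $\lambda'$, the operator $\delta^1$ acts as
\begin{equation}\label{symbol}
(x_\mu)_\mu\longmapsto(p_\nu x_\mu-p_\mu x_\nu)_{\mu<\nu},\qquad p_\mu\equiv1-\lambda_\mu/\lambda'_\mu .
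\end{equation}
With $|p|^2\equiv\sum_\mu|p_\mu|^2$, the squared norm of the image is $|p|^2|x|^2-|\sum_\mu\bar p_\mu x_\mu|^2$. In the gauge $x_1=0$, the singular values of \eqref{symbol} are therefore
\begin{equation}\label{singvalues}
|p_1|\quad\text{(once)},\qquad |p|\quad\text{($d-2$ times)}.
\end{equation}

The rest of this subsection is a heuristic guide, and is not used in the proofs. When the momenta are distinct, $\delta^1$ has rank $(d-1)(N^2-N)$. The formula of \cite{BoSm} then suggests $\calZ\approx\eps^{(d-1)(N^2-N)}$, times the integral over the momenta of the torsion
\begin{equation}\label{torsion}
\prod_{i<j}|p_{ij}|^{-2(d-2)} .
\end{equation}
This is the one-loop weight of \cite{BHN}. It is not integrable near the point where all momenta coincide as soon as $(d-2)N\geq d$. At that point $\delta^1$ vanishes, the first twisted Betti number jumps to $dN^2$, and the action is quartic. Each cohomology class can then have size $\sqrt\eps$, which suggests $\calZ\approx\eps^{dN^2/2}$. For $d\geq3$ this is much larger.

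\subsection{Volume estimates}

In the coordinates $U=e^{iX}$, $\Vert X\Vert<\pi$, the Haar measure of $\U(N)$ is $\kappa_N\,j(X)\,dX$. Here $dX$ is the Lebesgue measure of the Euclidean structure $\Tr X^2$, and
\begin{equation}
\kappa_N=\frac{\prod_{k<N}k!}{(2\pi)^{N(N+1)/2}},\qquad j(X)=\prod_{k<l}\left(\frac{\sin\frac12(x_k-x_l)}{\frac12(x_k-x_l)}\right)^2 ,
\end{equation}
where the $x_k$ are the eigenvalues of $X$. Thus $j\leq1$, and $j(X)\geq e^{-CN^2\Vert X\Vert^2}$ for $\Vert X\Vert\leq1$. The basic Gaussian integral is
\begin{equation}\label{gN}
g_N(b)\equiv\kappa_N\int e^{-bN^2|X|^2}dX=\kappa_N\Bigl(\frac{\pi}{bN}\Bigr)^{N^2/2},\qquad \lim_{N\to\infty}\frac{\log g_N(b)}{N^2}=-\frac12\log(2b)-\frac34 .
\end{equation}
Under this Gaussian weight, the mean of $\Vert X\Vert$ is at most $C\eps$ \cite{AGZ}. We also use that the unit ball of a real normed space of dimension $k$ is covered by $(3/r)^k$ balls of radius $r\leq1$.

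\begin{lemma}\label{lem:vol}
Let $0<r\leq1$.
\begin{enumerate}
\item[(a)] $\Haar(\Vert U-1\Vert\leq r)\geq(cr)^{N^2}$.
\item[(b)] For every matrix $x$, $\int e^{-N^2|U-x|^2/r^2}dU\leq(Cr)^{N^2}$. In particular $\Haar(|U-x|\leq r)\leq(Cr)^{N^2}$.
\item[(c)] If $\calL$ is a real space of matrices of dimension at most $\theta N^2$, with $\theta\leq1$, and distances refer to $|\cdot|$, then
$$\int e^{-N^2\dist(U,\calL)^2/r^2}dU\leq(Cr^{1-\theta})^{N^2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $b=C/r^2$ in \eqref{gN}, with $C$ so large that $\{\Vert X\Vert\leq r\}$ carries half of the Gaussian mass. Then use the lower bound on $j$.

For (b), let $U_0$ be a unitary nearest to $x$, so that $|U-U_0|\leq2|U-x|$. By invariance we may take $U_0=1$. The bound follows from $|e^{iX}-1|\geq\frac2\pi|X|$, $j\leq1$ and \eqref{gN}. Note that (b) is trivial for $r>1$.

For (c), choose an $r$-net of the unit ball of $\calL$ with at most $(3/r)^{\theta N^2}$ points. For each $U$, some point $x$ of the net satisfies $|U-x|^2\leq2\dist(U,\calL)^2+2r^2$. Sum (b) over the net.
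\end{proof}

\section{Free energy at the singular connections}\label{sec:singular}

We first compute the free energy of the Eguchi-Kawai model, by comparison with the two-dimensional torus. The comparison leaves some room, which we use to locate the dominant connections. We then pass to larger lattices and to twisted actions.

\subsection{The two-torus}

For $d=2$ the two exponents of sec.~\ref{sec:cohomology} agree at large $N$, and the partition function $\calZ_2$ can be estimated with characters. Let
\begin{equation}
F(g)\equiv e^{-bN^2|g-1|^2}=e^{-2bN^2}\sum_{k\geq0}\frac{(bN)^k}{k!}\bigl(\Tr g+\Tr g^{-1}\bigr)^k .
\end{equation}
The $k$-th term is a non-negative combination of irreducible characters $\chi_\rho$, whose highest weights have entries in $[-k,k]$. Its modulus is at most the Poisson weight $e^{-2bN^2}(2bN^2)^k/k!$. We can therefore choose $k_0=k_0(b)$ so that the terms with $k>k_0N^2$ sum to at most $\eps^{N^2}$, uniformly in $g$.

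The remaining terms involve at most $(2k_0N^2+1)^N=e^{o(N^2)}$ characters. The coefficient of $\chi_\rho$ in their sum is at most its coefficient in $F$, hence at most $(\dim\rho)\int F$. By Schur orthogonality, the mean of $\chi_\rho(UVU^{-1}V^{-1})$ is $1/\dim\rho$. With Lemma~\ref{lem:vol}(b) we obtain, for $N$ large,
\begin{equation}\label{Z2}
\calZ_2\leq e^{o(N^2)}\int F+\eps^{N^2}\leq(C\eps)^{N^2}.
\end{equation}

\subsection{From two to $d$ dimensions}

If $\Vert U_\mu-1\Vert\leq\sqrt\eps$ for all $\mu$, then $\Vert[U_\mu,U_\nu]\Vert\leq2\eps$, so that $bS\leq C$. By Lemma~\ref{lem:vol}(a), the Eguchi-Kawai partition function satisfies
\begin{equation}\label{lower}
\calZ\geq(c\,\eps^{d/2})^{N^2}.
\end{equation}

For the opposite inequality, introduce the orbital integral
\begin{equation}
J(U,V)\equiv\int dW\ e^{-bN^2|[U,WVW^*]|^2}\leq1 .
\end{equation}
It is symmetric, depends only on the spectra of $U$ and $V$, and has mean $\calZ_2$. Put $J_{\mu\nu}=J(U_\mu,U_\nu)$, and let $\calE$ be a set defined by conditions on the spectra of the $U_\mu$.

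In $\calZ(\calE)$ we may conjugate the $U_\mu$ by independent Haar unitaries and average. Fix $\mu$, and drop the terms of $S$ which do not involve $U_\mu$. The average of $e^{-bN^2S}$ is then at most $\prod_{\nu\neq\mu}J_{\mu\nu}$. The geometric mean of these $d$ bounds gives
\begin{equation}\label{star}
\calZ(\calE)\leq\int_\calE dU\ \prod_{\mu<\nu}J_{\mu\nu}^{2/d}.
\end{equation}

Finner's inequality \cite{Fin} states that, for non-negative functions $\phi_{\mu\nu}$ of two variables on a probability space,
\begin{equation}
\int\prod_{\mu<\nu}\phi_{\mu\nu}(x_\mu,x_\nu)^{1/(d-1)}\,dx_1\cdots dx_d\ \leq\ \prod_{\mu<\nu}\Bigl(\iint\phi_{\mu\nu}\Bigr)^{1/(d-1)}.
\end{equation}
It uses only the power $1/(d-1)$ of each $J_{\mu\nu}$. The power left over in \eqref{star} is
\begin{equation}
\gamma\equiv\frac2d-\frac1{d-1}=\frac{d-2}{d(d-1)}>0 .
\end{equation}
Together with \eqref{Z2}, this yields for $N$ large
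\begin{equation}\label{upper}
\calZ(\calE)\leq\calZ_2^{\,d/2}\ \sup_\calE\prod_{\mu<\nu}J_{\mu\nu}^\gamma\ \leq\ (C\eps^{d/2})^{N^2}\sup_\calE\prod_{\mu<\nu}J_{\mu\nu}^\gamma .
\end{equation}
In particular $\calZ\leq(C\eps^{d/2})^{N^2}$, which matches \eqref{lower}.

\subsection{Collapse of the spectra}\label{sec:collapse}

By \eqref{lower} and \eqref{upper}, the $J_{\mu\nu}$ are unlikely to be much smaller than $e^{-CN^2}$. To see what this means for the spectra, we need the following notion.

\begin{definition}
For $0<\alpha<1/2$, the {\it spread} $r_\alpha(U)$ of a unitary matrix is the length of the shortest closed arc which contains at least $(1-\alpha)N$ of its eigenvalues.
\end{definition}

\begin{lemma}\label{lem:orbit}
For every $\alpha$ and every $K>0$ there is a number $R$, independent of $b$, such that for $N$ large
$$r_\alpha(U)\,r_\alpha(V)\geq R\,\eps\quad\Longrightarrow\quad J(U,V)\leq e^{-KN^2}.$$
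\end{lemma}

The proof is given in the Appendix. We also need the cost of a small spread. The eigenvalues of a Haar unitary have density $\frac1{N!}\prod_{i\neq j}|\lambda_i-\lambda_j|$ with respect to the uniform probability measure. If $k\geq(1-\alpha)N$ of them lie in an arc of length $r\leq1$, this density is at most $2^{N^2}r^{k(k-1)}$. Setting $\theta=1-2\alpha$, we get for $N$ large and all $r>0$
\begin{equation}\label{smallspread}
\Haar\bigl(r_\alpha(U)\leq r\bigr)\leq(2r^\theta)^{N^2}.
\end{equation}

Now fix $K>0$ and $0<\eta<1/2$, and choose $\alpha\leq\eta$ so small that
\begin{equation}\label{alpha}
\theta\Bigl(\frac d2+(d-2)\eta\Bigr)>\frac d2 .
\end{equation}
Apply Lemma~\ref{lem:orbit} with a sufficiently large constant in place of $K$. By \eqref{lower} and \eqref{upper}, there is an $R$ such that, outside a set of probability $e^{-2KN^2}$,
\begin{equation}\label{product}
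r_\alpha(U_\mu)\,r_\alpha(U_\nu)\leq R\,\eps\qquad\text{for all }\mu\neq\nu .
\end{equation}

Consider the tuples which satisfy \eqref{product} and for which $r<r_\alpha(U_\mu)\leq2r$, for a given $\mu$ and a given $r\geq\eps^{1/2-\eta}$. The other $d-1$ spreads are at most $R\eps/r$. By \eqref{smallspread}, the Haar measure of these tuples is at most
\begin{equation}
\Bigl(2^d(2r)^\theta(R\eps/r)^{(d-1)\theta}\Bigr)^{N^2}\leq\Bigl(C_R\ \eps^{\theta(d/2+(d-2)\eta)}\Bigr)^{N^2},
\end{equation}
where $C_R$ depends only on $d$ and $R$. This also bounds their contribution to $\calZ$. We sum over $\mu$ and over the $O(\log b)$ dyadic values of $r$, and divide by \eqref{lower}. Because of \eqref{alpha}, the result is at most $e^{-2KN^2}$ once $b$ is large. Hence, for $b\geq b_0(\eta,K)$ and $N$ large,
\begin{equation}\label{collapse}
r_\eta(U_\mu)\leq\eps^{1/2-\eta}\quad\text{for all }\mu,\qquad\text{with probability at least }1-e^{-KN^2}.
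\end{equation}

\subsection{Periodic lattices}

Passing to a larger lattice amounts to changing the presentation of the fundamental group $\mathbb{Z}^d$. Choose a spanning tree among the edges which do not wrap around the torus, containing the $d$ coordinate axes, and fix the gauge on it. There remain the $d$ edges carrying the Polyakov loops $\Omega_\mu$, and $m=(d-1)(n-1)$ other edges $e$, carrying matrices $g_e$. Set $h_e=g_e\Omega_\mu^{-1}$ if $e$ wraps in the direction $\mu$, and $h_e=g_e$ if it does not wrap. The $h_e$ and the $\Omega_\mu$ are independent Haar unitaries.

In the free group on these letters, the plaquette words normally generate the kernel of the map onto $\mathbb{Z}^d$. So do the $h_e$ together with the group commutators of the $\Omega_\mu$. Each relator of either family is thus a product of conjugates of relators of the other family and of their inverses. Since $|g-1|$ is subadditive and invariant under conjugation and inversion, there is a constant $B\geq1$, depending only on the lattice, such that
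\begin{equation}
B^{-1}S\ \leq\ \sum_e|h_e-1|^2+\sum_{\mu<\nu}\bigl|[\Omega_\mu,\Omega_\nu]\bigr|^2\ \leq\ B\,S .
\end{equation}

By Lemma~\ref{lem:vol}, the integral over each $h_e$ lies between $(c\eps)^{N^2}$ and $(C\eps)^{N^2}$. For a set $\calE$ defined in terms of the $\Omega_\mu$, it follows that $\calZ(\calE)$ is at most $(C\eps^m)^{N^2}$ times its Eguchi-Kawai counterpart at coupling $b/B$. Likewise $\calZ$ is at least $(c\eps^m)^{N^2}$ times its counterpart at coupling $Bb$. By \eqref{lower} and \eqref{upper}, these changes of coupling cost only a factor $C^{N^2}$. Since $K$ and $\eta$ are arbitrary, \eqref{collapse} carries over to the Polyakov loops.

Finally, let $f_\infty(b)$ be the upper limit of $(nN^2)^{-1}\log\calZ$ as $N$ and the sides $L_\mu=L$ tend to infinity, in either order. Keep only the plaquettes which lie in the planes $(1,\nu)$ and do not wrap in the first direction. There are $(d-1)n(1-1/L)$ of them. They can be integrated one at a time, in decreasing order of the first coordinate, and each gives a factor $\int F\leq(C\eps)^{N^2}$. Hence
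\begin{equation}\label{infinite}
f_\infty(b)\leq-\frac{d-1}2\log b+C ,
\end{equation}
with $C$ depending only on $d$. We have established the following.

\begin{theorem}\label{thm:EK}
Consider a fixed periodic lattice with $n\geq1$ sites in dimension $d\geq3$.
\begin{enumerate}
\item[(i)] For $b\geq1$ and $N$ large,
$$\left|\frac{\log\calZ}{nN^2}+\Bigl(\frac{d-1}2-\frac{d-2}{4n}\Bigr)\log b\,\right|\leq C .$$
In particular this free energy exceeds $f_\infty(b)$ by at least $\frac{d-2}{4n}\log b-C$.
\item[(ii)] For all $\eta,K>0$ there is a $b_0$ with the following property. For $b\geq b_0$ and $N$ large, with probability at least $1-e^{-KN^2}$, each Polyakov loop has all but $\eta N$ of its eigenvalues in an arc of length $b^{-1/4+\eta}$.
\end{enumerate}
\end{theorem}

Part (ii) says that all $d$ center symmetries are broken, with $|\tr\Omega_\mu|$ close to $1$. Part (i) says that the conclusion of the reduction is false, and not only its hypothesis. Indeed the free energy vanishes at $b=0$ and its derivative is minus the mean action per site. The mean plaquette therefore cannot agree with that of the infinite lattice at all couplings.

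\subsection{Twisted boundary conditions}

Call a twist $\zeta$ {\it rational} if all $\zeta_{\mu\nu}$ are roots of unity. There is then an irreducible tuple of unitary matrices, of some size $q$, with $T_\mu T_\nu=\zeta_{\mu\nu}T_\nu T_\mu$. To get one, take a tensor product of clock and shift matrices and restrict to an irreducible subspace. We allow $z$ to depend on $N$, and assume only that
\begin{equation}\label{near}
|z_{\mu\nu}-\zeta_{\mu\nu}|\leq\eps\qquad\text{for $N$ large}.
\end{equation}

The relevant singular connection is $T_\mu\otimes1_M$, with $M=\lfloor N/q\rfloor$. Its first twisted cohomology consists of the $dM^2$ directions $T_\mu\otimes X_\mu$, and we give them size $\sqrt\eps$ as before. We write the argument for $N=qM$. In general one pads the matrices with an identity block of size less than $q$. This changes the norms $|\cdot|$ below by $O(N^{-1/2})$, which is smaller than $\eps$ for $N$ large.

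Let $\calA$ be the set of tuples such that
\begin{equation}
\Vert U_\mu-T_\mu\otimes V_\mu\Vert\leq\eps\qquad\text{for some }V_\mu\in\U(M)\text{ with }\Vert V_\mu-1\Vert\leq\sqrt\eps .
\end{equation}
By Lemma~\ref{lem:vol}(a,b), the ball of radius $\sqrt\eps$ in $\U(M)$ contains at least $(c/\sqrt\eps)^{M^2}$ points which are $3\eps$-separated in operator norm. Using Lemma~\ref{lem:vol}(a) once more,
\begin{equation}\label{volA}
\Haar(\calA)\geq c^{N^2}\eps^{\,dN^2-dM^2/2}.
\end{equation}
Let $\calA^*$ be the union of the gauge transforms $W\calA W^*$. On $\calA^*$ we have $bS_z\leq C$, by \eqref{near}.

To measure $\calA^*$, suppose that $U$ and $WUW^*$ both lie in $\calA$, with associated matrices $V_\mu$ and $V'_\mu$. Then
\begin{equation}\label{intertwine}
\bigl|(T_\mu^*\otimes1)\,W\,(T_\mu\otimes V_\mu)-(1\otimes V'_\mu)\,W\bigr|\leq2\eps .
\end{equation}
Write $W=1\otimes w+W'$, where $W'$ is traceless in the first tensor factor. The linear map applied to $W$ in \eqref{intertwine} preserves this orthogonal decomposition, and differs from $\Ad(T_\mu^*\otimes1)-1$ by at most $2\sqrt\eps$. Since the $T_\mu$ are irreducible,
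\begin{equation}
\sum_\mu\bigl|(\Ad(T_\mu^*\otimes1)-1)W'\bigr|^2\geq c\,|W'|^2 .
\end{equation}
Hence $|W'|\leq C\eps$ when $b$ is large. The unitary part $1\otimes u$ of $1\otimes w$ is a unitary nearest to $1\otimes w$, so $|W-1\otimes u|\leq C\eps$ as well.

By Lemma~\ref{lem:vol}(a), $\U(M)$ is covered by $(C/\eps)^{M^2}$ balls of radius $\eps$. By Lemma~\ref{lem:vol}(b), the possible $W$ therefore form a set of measure at most $C^{N^2}\eps^{N^2-M^2}$. Thus a random gauge transform of any point of $\calA^*$ lies in $\calA$ with at most this probability. Integrating over $\calA^*$ gives $\Haar(\calA)\leq C^{N^2}\eps^{N^2-M^2}\Haar(\calA^*)$. With \eqref{volA}, we find for $b$ and $N$ large
\begin{equation}\label{lowertwist}
\calZ\geq\Bigl(c\ \eps^{\,d-1-(d-2)/(2q^2)}\Bigr)^{N^2}.
\end{equation}

Connections with diffuse spectrum weigh less. Fix a length $0<\ell<1$ and let $\eta=1/(16q^2)$. Let $\calE$ be the set where no arc of length $\ell$ contains more than $\eta N$ eigenvalues of $U_1$. In a basis where $U_1=\diag(\lambda_i)$,
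\begin{equation}
|U_1U_\nu-z_{1\nu}U_\nu U_1|^2=\frac1N\sum_{i,j}|\lambda_i-z_{1\nu}\lambda_j|^2\,|(U_\nu)_{ij}|^2\ \geq\ \frac{\ell^2}{\pi^2}\dist(U_\nu,\calL_\nu)^2 .
\end{equation}
Here $\calL_\nu$ consists of the matrices supported on the entries for which $\lambda_i$ is within arc length $\ell/2$ of $z_{1\nu}\lambda_j$. On $\calE$ its real dimension is at most $2\eta N^2$. We keep only these $d-1$ terms of the action, and apply Lemma~\ref{lem:vol}(c):
\begin{equation}
\calZ(\calE)\leq\bigl(C_\ell\ \eps^{(d-1)(1-2\eta)}\bigr)^{N^2}.
\end{equation}
Since $2\eta(d-1)\leq(d-2)/(4q^2)$, the probability of $\calE$ is at most $(C_\ell\,\eps^{(d-2)/(4q^2)})^{N^2}$. The same holds for each $U_\mu$ in place of $U_1$, which proves

\begin{theorem}\label{thm:TEK}
Let $d\geq3$, let $\zeta$ be a rational twist with $q$ as above, and let $\ell,K>0$. There is a $b_0$ such that the following holds for $b\geq b_0$, for all twists satisfying \eqref{near}, and for $N$ large. The free energy $N^{-2}\log\calZ$ of the twisted model exceeds $f_\infty(b)$ by at least $\frac{d-2}{4q^2}\log b-C$. With probability at least $1-e^{-KN^2}$, each $U_\mu$ has at least $N/(16q^2)$ eigenvalues in some arc of length $\ell$.
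\end{theorem}

For $\ell<\pi/(8q^2)$ the spectra stay away from the uniform measure, so center symmetry is broken. This covers the original twist of \cite{GO83}, which tends to $1$ as $N\to\infty$.

The constant $K$ is arbitrary in Theorems~\ref{thm:EK} and~\ref{thm:TEK}. Their statements on spectra therefore survive multiplication of the weight by $e^{N^2\phi}$, for any function $\phi$ bounded independently of $b$ and $N$. In particular, a double-trace deformation with fixed summable coefficients cannot protect the symmetry at all couplings.

\section{Quenching and Reidemeister torsion}\label{sec:torsion}

In the quenched model the spectra cannot collapse, and the exponent $d-1$ is restored. What remains free is the way the eigenvalues of the different matrices are paired into momenta. This is decided by the torsion \eqref{torsion}, which is of order $e^{O(N^2)}$. We must therefore compute $N^{-2}\log\calZ$ with an error which vanishes as $b\to\infty$. For $\eta\geq0$, let
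\begin{equation}
\calE_\eta\equiv\bigl\{U:\ |\tr U_\mu U_\nu|\leq1-\eta\ \text{ and }\ |\tr U_\mu U_\nu^{-1}|\leq1-\eta\ \text{ for some }\mu\neq\nu\bigr\}.
\end{equation}
Note that $\calE_0$ contains all tuples. We set $\sigma\equiv\eps^{1/16}$, and assume that $b$ is large.

\subsection{Localization}

After reordering its eigenvalues, each $\Lambda_\mu$ is within $o(1)$ in operator norm of the clock matrix
\begin{equation}
\Lambda\equiv\diag(\lambda_1,\dots,\lambda_N),\qquad\lambda_j=e^{2\pi ij/N},
\end{equation}
as $N\to\infty$. Replacing $\Lambda_\mu$ by $\Lambda$ changes $S$ and the traces in $\calE_\eta$ by $o(1)$, and hence the weight by a factor $e^{o(N^2)}$. We may thus assume that $\Lambda_\mu=\Lambda$, and fix the gauge by $U_1=\Lambda$.

For the upper bound, it is convenient to return to the Haar measure. The spectrum of a Haar unitary equidistributes \cite{AGZ}. So there are $t_N\to0$ such that the set $\calH$ of unitaries whose ordered eigenvalues are within $t_N$ of those of $\Lambda$ has measure at least $1/2$. A Haar unitary conditioned on $\calH$ can be coupled with $W\Lambda W^*$ within operator norm $t_N$. Moreover, the tuples with $S>\eps$ contribute at most $e^{-N^2/\eps}$. Therefore
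\begin{equation}\label{reduction}
\calZ(\calE_\eta)\leq e^{o(N^2)}\Bigl(\int_{\calR}e^{-bN^2S}\,dU_2\cdots dU_d+e^{-N^2/\eps}\Bigr),
\end{equation}
where $\calR$ is the set of tuples in $\calE_{\eta/2}$ with $U_1=\Lambda$, $U_2,\dots,U_d\in\calH$ and $S\leq\eps$.

We claim that $\calR$ is the union of $e^{o_b(1)N^2}$ sets of diameter at most $C\sigma^2$ in {\it operator} norm. It suffices to show this for the set of unitaries $V$ with $|[\Lambda,V]|\leq\sqrt\eps=\sigma^8$.

Such a $V$ is within $|\cdot|$-distance $\sigma^4$ of the space of matrices supported on $\{|\lambda_i-\lambda_j|\leq\sigma^4\}$. For $N$ large, this space has real dimension at most $C\sigma^4N^2$. Hence $(3/\sigma^4)^{C\sigma^4N^2}$ sets of $|\cdot|$-diameter $4\sigma^4$ suffice to cover all $V$.

Fix a unitary $V_0$ in one of these sets. For every other unitary $V$ in it, $V-V_0$ has at most $k=\lfloor16\sigma^4N\rfloor$ singular values larger than $\sigma^2$. Thus $V-V_0$ is within operator norm $\sigma^2$ of a product $AB$, where $A$ is $N\times k$, $B$ is $k\times N$, and both have norm at most $2$. Nets of mesh $\sigma^2$ for $A$ and $B$ have $(C/\sigma^2)^{4kN}$ pairs of points. This proves the claim.

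\subsection{Extracting the torsion}

Take one of these small sets, and a point $U\in\calR$ in it. Its other points are of the form $(e^{iX_\mu}U_\mu)$, with $X_1=0$ and $\Vert X_\mu\Vert\leq C\sigma^2$. From now on, $\delta^1$ is the operator \eqref{delta} at $U$, restricted to the real space $E$ of Hermitian tuples with $X_1=0$. Let $m_U$ be the counting measure of its singular values, divided by $N^2$. Its total mass is $d-1$.

The $(1,\nu)$ component of $\delta^1X$ is $(\Ad U_1-\Ad H_{1\nu})X_\nu$, and
\begin{equation}
H_{1\nu}^{-1}U_1=U_\nu\Lambda U_\nu^{-1}.
\end{equation}
As an operator on $X_\nu$, this component therefore has the singular values $|\lambda_i-\lambda_j|$, whether or not $U$ is flat. By the min-max principle, for $N$ large,
\begin{equation}\label{small}
m_U([0,s])\leq Cs\qquad\text{for all }s\geq\sigma .
\end{equation}
Split $E=E_+\oplus E_-$ according to whether the singular value exceeds $\sigma$ or not. Then $\dim E_-\leq C\sigma N^2$. The product of the singular values on $E_+$ is $e^{N^2D(U)}$, where
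\begin{equation}
D(U)\equiv\int_{s>\sigma}\log s\ dm_U(s).
\end{equation}

Let $\Phi(X)$ be the tuple $(H_{\mu\nu}-1)_{\mu<\nu}$ evaluated at $(e^{iX_\mu}U_\mu)$, so that $S=|\Phi(X)|^2$. The differential $d\Phi_0$ is $\delta^1$ followed by an isometry. On the convex set $\{\Vert X_\mu\Vert\leq C\sigma^2\}$, the differential of $\Phi$ differs from $d\Phi_0$ by at most $C\sigma^2$, as an operator for the norm $|\cdot|$. This is where the control in operator norm is needed.

Let $\Pi$ be the orthogonal projection onto $d\Phi_0(E_+)$. For fixed $X_-\in E_-$, the map $X_+\mapsto\Pi\,\Phi(X_++X_-)$ is $d\Phi_0$ followed by a perturbation of the identity with Lipschitz constant at most $C\sigma^2/\sigma$. It is thus injective, with Jacobian at least $(1-C\sigma)^{\dim E_+}e^{N^2D(U)}$. Changing variables, we get
\begin{equation}
\int e^{-bN^2|\Phi|^2}dX_+\leq e^{C\sigma N^2}\Bigl(\frac\pi{bN}\Bigr)^{\frac12\dim E_+}e^{-N^2D(U)}.
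\end{equation}
The variable $X_-$ stays in the ball $|X_-|\leq1$, whose volume is at most
\begin{equation}
e^{\sigma N^2}\int e^{-\sigma N^2|X_-|^2}dX_-=e^{\sigma N^2}\Bigl(\frac\pi{\sigma N}\Bigr)^{\frac12\dim E_-}\leq e^{o_b(1)N^2}\Bigl(\frac\pi{bN}\Bigr)^{\frac12\dim E_-}.
\end{equation}
We use $j\leq1$, recall \eqref{gN}, and sum over the small sets. The result is
\begin{equation}\label{laplace}
\int_\calR e^{-bN^2S}\,dU_2\cdots dU_d\ \leq\ g_N(b)^{d-1}\exp\Bigl(-N^2\inf_\calR D+o_b(1)N^2\Bigr).
\end{equation}

\subsection{Maximizing the torsion}

Let $D_*\equiv\liminf_{b\to\infty}\liminf_{N\to\infty}\inf_\calR D$. We show that
\begin{equation}\label{Dstar}
D_*\geq\frac{d-2}2\log d,\qquad\text{with strict inequality if }\eta>0 .
\end{equation}
We may assume $D_*<\infty$. Choose a sequence of tuples $U\in\calR$ along which $b\to\infty$, $N\to\infty$ so fast that \eqref{small} holds, and $D(U)\to D_*$. Passing to a subsequence, $\tr w(U)$ converges for every word $w$.

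Since $S\to0$, the limit is a positive definite function on $\mathbb{Z}^d$. It is therefore the Fourier transform of a probability measure $\omega$ on $\U(1)^d$. The one-dimensional marginals of $\omega$ are uniform, by the definition of $\calH$.

The entries of $(\delta^1)^\dagger\delta^1$ are fixed linear combinations of operators $\Ad w(U)$, and $N^{-2}\Tr\Ad w(U)=|\tr w(U)|^2$. The even moments of $m_U$ therefore converge. Their limits are obtained by replacing $\Ad U_\mu$ with $\lambda_\mu/\lambda'_\mu$, and integrating over two independent points $\lambda,\lambda'$ of law $\omega$. So $m_U$ converges weakly to the mean counting measure $m$ of the singular values \eqref{singvalues}.

For fixed $s_0\in(0,1)$ and $\sigma<s_0$, the bound \eqref{small} gives
\begin{equation}
D(U)\geq\int\log\max(s,s_0)\,dm_U(s)-Cs_0 .
\end{equation}
We pass to the limit, and then let $s_0\to0$. Each $\log|p_\mu|$ has mean zero, because the marginals are uniform. Hence
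\begin{equation}\label{energy}
D_*\geq\int\log s\,dm(s)=\frac{d-2}2\iint\log\Bigl(\sum_\mu|\lambda_\mu-\lambda'_\mu|^2\Bigr)\,d\omega(\lambda)\,d\omega(\lambda') .
\end{equation}
This is the large-$N$ form of the torsion \eqref{torsion}.

By the inequality between arithmetic and geometric means, the integrand in \eqref{energy} is at least $\log d+\frac1d\sum_\mu\log|\lambda_\mu-\lambda'_\mu|^2$, whose mean is $\log d$. This proves the first part of \eqref{Dstar}.

In case of equality, $|\lambda_\mu-\lambda'_\mu|$ is independent of $\mu$ for almost every pair, and by continuity for every pair in the support of $\omega$. The support projects onto the whole circle in each coordinate. On it, $\lambda_\nu$ is thus the image of $\lambda_\mu$ under an isometry of the circle, that is, a constant multiple of $\lambda_\mu$ or of $\lambda_\mu^{-1}$. Then one of $|\tr U_\mu U_\nu^{\pm1}|$ tends to $1$ for each pair $\mu\neq\nu$. This is incompatible with $U\in\calE_{\eta/2}$ when $\eta>0$, and \eqref{Dstar} follows.

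\subsection{Locked connections}

It remains to show that the value $\frac{d-2}2\log d$ is reached. We expand around the connection $U_1=\dots=U_d=\Lambda$, writing $W_\mu=e^{iY_\mu}$ with $Y_1=0$. With $y\equiv\max_\mu\Vert Y_\mu\Vert\leq1$,
\begin{equation}\label{expand}
\bigl\Vert\,[U_\mu,U_\nu]-i\,[[Y_\mu-Y_\nu,\Lambda],\Lambda]\,\bigr\Vert\leq Cy^2 .
\end{equation}
Hence $\sqrt S\leq\sqrt Q+Cy^2$, where
\begin{equation}
Q(Y)\equiv\frac1N\sum_{i,j}\max(|\lambda_i-\lambda_j|,\sigma)^4\sum_{\mu<\nu}\bigl|(Y_\mu-Y_\nu)_{ij}\bigr|^2 .
\end{equation}

The form $\sum_{\mu<\nu}(x_\mu-x_\nu)^2$, restricted to $x_1=0$, has determinant $d^{\,d-2}$. The mean of $\log\max(|\lambda-1|,\sigma)$ over the circle is $O(\sigma)$. For $N$ large, this gives
\begin{equation}
\kappa_N^{d-1}\int e^{-bN^2Q}\,dY\geq g_N(b)^{d-1}\,d^{-(d-2)N^2/2}\,e^{-C\sigma N^2}.
\end{equation}

Under this Gaussian weight, $Q$ has mean $(d-1)\eps^2/2$. Since $Q\geq\sigma^4\sum_\mu|Y_\mu|^2$, the covariance of $Y$ is dominated by that of independent matrices with the weight \eqref{gN} at coupling $b\sigma^4$. By Jensen's inequality, the mean of $y$ is at most $C\eps/\sigma^2$. So the set where $Q\leq C\eps^2$ and $y\leq C\eps/\sigma^2$ carries half of the Gaussian mass, for a suitable $C$. On this set $bS\leq bQ+o_b(1)$ and $j(Y_\mu)\geq e^{-o_b(1)N^2}$. Therefore, for $N$ large,
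\begin{equation}\label{lowerquenched}
\calZ\geq g_N(b)^{d-1}\,d^{-(d-2)N^2/2}\,e^{-o_b(1)N^2}.
\end{equation}

Combining \eqref{gN}, \eqref{reduction}, \eqref{laplace}, \eqref{Dstar} and \eqref{lowerquenched}, we arrive at

\begin{theorem}\label{thm:QEK}
Let $d\geq3$. In the quenched model, the upper and lower limits of $N^{-2}\log\calZ$ as $N\to\infty$ are both equal to
$$-(d-1)\Bigl(\frac12\log(2b)+\frac34\Bigr)-\frac{d-2}2\log d+o_b(1).$$
For every $\eta>0$ there are $b_0$ and $K>0$ such that, for $b\geq b_0$ and $N$ large, with probability at least $1-e^{-KN^2}$,
$$\max\bigl(|\tr U_\mu U_\nu|,\ |\tr U_\mu U_\nu^{-1}|\bigr)>1-\eta\qquad\text{for all }\mu\neq\nu .$$
\end{theorem}

Quenched reduction requires these traces of open paths to tend to zero. Instead, all the $U_\mu$ are close to a single matrix or to its inverse, up to phases. This is the locking predicted in \cite{BS}.

\section{Conclusion}\label{sec:conclusion}

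We have shown that the Eguchi-Kawai model, its quenched version, and its twisted version with a rational limiting twist all break, at weak coupling and for $d\geq3$, the symmetry needed for large-$N$ reduction. In the first and third cases, singular connections with large twisted cohomology change the coefficient of $\log b$ in the free energy. In the quenched case, the torsion is largest when the momenta lie on a circle.

Two questions are left open. First, our thresholds $b_0$ are far from optimal, and say nothing useful about how the critical coupling grows with the size of the lattice \cite{KNN}. Second, the gain in Theorem~\ref{thm:TEK} is of order $q^{-2}\log b$, and is available only within distance $b^{-1/2}$ of a rational twist. The theorem therefore does not rule out the badly approximable twists favoured in \cite{GO10,CG}. Whether they preserve center symmetry at all couplings is not decided here.

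\appendix
\section*{Appendix: On almost commuting matrices}

We prove Lemma~\ref{lem:orbit}, by reducing it to the case of two projections.

\subsection*{Two random projections}

Let $P,Q$ be orthogonal projections whose ranks $p,q$ lie in $[aN,(1-a)N]$, for a fixed $a>0$. Put $m=\min(p,q,N-p,N-q)\geq aN$, and let $Q'=WQW^*$ with $W$ a Haar unitary. Almost surely, $PQ'P$ has exactly $m$ eigenvalues $x_i$ in $(0,1)$. Their joint density is that of the Jacobi ensemble \cite{Col}, proportional to
\begin{equation}\label{jacobi}
\prod_{i<j}(x_i-x_j)^2\ \prod_ix_i^{|p-q|}(1-x_i)^{|N-p-q|},
\end{equation}
and $|[P,Q']|^2=\frac2N\sum_ix_i(1-x_i)$.

The integral of \eqref{jacobi} is at least $e^{-CN^2}$. To see this, restrict $x_i-\frac13$ to the interval $[\frac{2i-1}{6m},\frac{2i}{6m}]$. Then $|x_i-x_j|\geq|i-j|/(6m)$, and $\prod_{j\neq i}|i-j|=(i-1)!\,(m-i)!\geq(cm)^{m-1}$.

Suppose that $|[P,Q']|^2\leq\tau$, where $\tau<a/2$. At least $m/2$ of the $x_i$ satisfy $x_i(1-x_i)\leq\tau/a$. So at least $k=\lceil m/4\rceil$ of them lie within $2\tau/a$ of the same endpoint of $[0,1]$, and \eqref{jacobi} is at most $(2\tau/a)^{k(k-1)}$. For $N$ large, it follows that
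\begin{equation}\label{twoproj}
\Haar\bigl(|[P,WQW^*]|^2\leq\tau\bigr)\leq e^{CN^2}(2\tau/a)^{a^2N^2/32}.
\end{equation}

\subsection*{From unitaries to projections}

Let $U$ be unitary, with $r=r_\alpha(U)>0$. We claim that there is a closed arc $I$ which contains at least $\alpha N/4$ eigenvalues, while at least $\alpha N/4$ others lie at arc distance at least $r/4$ from $I$.

If some closed arc of length $r/4$ contains at least $\alpha N/4$ eigenvalues, take it for $I$. The concentric arc of length $3r/4$ misses more than $\alpha N$ eigenvalues, by the definition of $r$. Otherwise, let $I$ be a shortest closed arc containing at least $\alpha N/4$ eigenvalues. Its interior contains fewer than $\alpha N/4$, and so does each of the two adjacent closed arcs of length $r/4$. This proves the claim.

Set $f(\lambda)=\min(1,\frac4r\dist(\lambda,I))$, using arc distance. This function has Lipschitz constant $2\pi/r$ for the chordal distance. Computing in an eigenbasis of $U$, we get
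\begin{equation}\label{lip}
|[f(U),X]|\leq\frac{2\pi}r\,|[U,X]|\qquad\text{for every matrix }X .
\end{equation}
For $0<s<1$, let $P_s$ be the spectral projection of $f(U)$ on $(s,1]$. Its rank lies in $[aN,(1-a)N]$, with $a=\alpha/4$, and at most $N$ distinct projections occur. We now average over the level $s$, as in Connes' trick \cite{Con}. If $f_i$ are the eigenvalues of $f(U)$, then
\begin{equation}\label{level}
\int_0^1|[P_s,X]|^2\,ds=\frac1N\sum_{i,j}|f_i-f_j|\,|X_{ij}|^2\leq|[f(U),X]|\ |X| .
\end{equation}

Define $r'$, $f'$ and $Q_t$ in the same way from $V$, and put $V'=WVW^*$. By \eqref{lip}, applied twice,
\begin{equation}
\Delta\equiv|[f(U),f'(V')]|\leq\frac{4\pi^2}{rr'}\,|[U,V']| .
\end{equation}
By \eqref{level}, there is an $s$ with $|[P_s,f'(V')]|^2\leq\Delta$. By \eqref{level} for $V'$, there is then a $t$ with $|[P_s,WQ_tW^*]|^2\leq\sqrt\Delta$.

Assume now that $rr'\geq R\eps$. The unitaries $W$ for which $|[U,V']|>\sqrt{2K}\,\eps$ contribute at most $e^{-2KN^2}$ to $J(U,V)$. For each of the others, one of at most $N^2$ fixed pairs $(P,Q)$ satisfies
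\begin{equation}
|[P,WQW^*]|^2\leq\tau\equiv\bigl(4\pi^2\sqrt{2K}/R\bigr)^{1/2}.
\end{equation}
By \eqref{twoproj},
\begin{equation}
J(U,V)\leq e^{-2KN^2}+N^2e^{CN^2}(2\tau/a)^{a^2N^2/32}.
\end{equation}
If $R$ is large enough in terms of $\alpha$ and $K$, this is at most $e^{-KN^2}$ for $N$ large. \qed

\end{document}
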